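\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Gr}{\mathrm{Gr}}
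\newcommand{\DR}{\mathrm{DR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\IO}{\mathrm I\underline{\Omega}}
\newcommand{\sHom}{\mathcal H om}
\newcommand{\sExt}{\mathcal E xt}

\begin{document}

\title[Short proofs for relative Du Bois complexes]{Short proofs of the filtration and base change theorems for relative Du Bois complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks used mixed Hodge modules to define relative Du Bois and intersection Du Bois complexes. He proved that they filter the absolute complexes, and that they restrict correctly to general fibers and to mildly singular fibers.

We give simpler proofs of these theorems in full. The filtration is the Koszul filtration on the forms of a smooth ambient variety, applied to one explicit complex. Base change near a mildly singular fiber comes from strictness of the Hodge filtration and Nakayama's lemma. It needs neither $V$-filtration estimates nor the unpublished results used in the original proof.
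\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\pi\colon Z\to B$ is a smooth morphism between smooth complex varieties. Counting the factors of a differential form that come from $B$ gives the Koszul filtration
\begin{equation}\label{eq-Koszul}
G_{-j}\Omega_Z^a=\Omega_Z^{a-j}\wedge\pi^*\Omega_B^j,
\qquad
\Gr^G_{-j}\Omega_Z^a\cong\Omega_{Z/B}^{a-j}\otimes\pi^*\Omega_B^j.
\end{equation}
In addition, $\Omega^a_{Z/B}$ restricts to the sheaf of $a$-forms on each fiber.

Relative Du Bois complexes are meant to keep these two features for singular families. They were introduced by Kov\'acs \cite{Kov96} and developed by Kov\'acs--Taji \cite{KT23}. Ning \cite{Nin26} and Kassabova--Ning \cite{KN26} study a variant built from iterated cones. This paper concerns the construction of Dirks \cite{Dir26}, which also covers intersection complexes. We reprove his three theorems.

Let $B$ be smooth and connected. Following \cite{Dir26}, we call $f\colon X\to B$ \emph{smooth-factorizable} if $X$ embeds over $B$ as a closed subvariety of $Z=B\times Y$ for some smooth $Y$. It is \emph{locally smooth-factorizable} if this holds over the members of an open cover of $B$.

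\begin{defi}[Dirks]\label{def-rel}
Given such an embedding and $p\in\Z$, put
\begin{align*}
\uO^p_{X/B}&=\DD_X\bigl(\Gr^F_p\DR_{Z/B}(\mathbf D\Q_X^H)\bigr)[p],\\
\IO^p_{X/B}&=\DD_X\bigl(\Gr^F_p\DR_{Z/B}(\mathbf D\IC_X^H)\bigr)[p-\dim X].
\end{align*}
\end{defi}

The main theorem extends \eqref{eq-Koszul} to these objects.

\begin{introthm}[Dirks]\label{thm-A}
Let $f\colon X\to B$ be smooth-factorizable and let $p\in\Z$. In $D^b_{\rm coh}(\cO_X)$ there is a sequence of morphisms
\[
0=G_{-\dim B-1}\uO_X^p\to G_{-\dim B}\uO_X^p\to\dots\to G_0\uO_X^p=\uO_X^p,
\]
and a similar sequence for $\IO_X^p$, whose successive cones are
\[
\Gr^G_{-j}\uO_X^p\simeq\uO_{X/B}^{p-j}\otimes f^*\Omega_B^j,
\qquad
\Gr^G_{-j}\IO_X^p\simeq\IO_{X/B}^{p-j}\otimes f^*\Omega_B^j.
\]
The canonical map $\uO_X^p\to\IO_X^p$ extends to a commutative ladder between the two sequences.
\end{introthm}

The original proof writes the de Rham complex as an iterated derived tensor product over symmetric algebras, filters a resolution, and dualizes the triangles formed by the quotients. We dualize first. Then $\uO_X^p$ becomes a complex of forms on $Z$ with coefficients, and Theorem~\ref{thm-A} is \eqref{eq-Koszul} tensored with those coefficients.

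The other two theorems are about the fibers $i_b\colon X_b\hookrightarrow X$. For flat $f$ there is a base-change morphism $Li_b^*\uO^p_{X/B}\to\uO^p_{X_b}$, which we recall in \S\ref{sec-maps}. Write $X_U=f^{-1}(U)$.

\begin{introthm}[Dirks]\label{thm-B}
Let $f\colon X\to B$ be locally smooth-factorizable. Over some dense open $U\subseteq B$, the map $f$ is flat and smooth-factorizable, and the following holds for all $b\in U$ and $p\in\Z$. The base-change morphism $Li_b^*\uO^p_{X_U/U}\to\uO^p_{X_b}$ is a quasi-isomorphism, and $Li_b^*\IO^p_{X_U/U}\simeq\IO^p_{X_b}$.
\end{introthm}

For Kov\'acs' complexes over a curve, the corresponding result is due to Ji and Kov\'acs \cite{JK25}. The last theorem involves two classes of singularities introduced by Chen, Dirks and Olano; see Definition~\ref{def-mild}.

\begin{introthm}[Dirks]\label{thm-C}
Let $f\colon X\to B$ be flat and projective, and let $b_0\in B$. In each of the following cases, $b_0$ has an open neighborhood $U$ over which $f$ is smooth-factorizable and the conclusion holds for all $b\in U$ and $p\le m$.
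\begin{enumerate}
\item If $X_{b_0}$ is symbolically $m$-Du Bois, then the base-change morphism $Li_b^*\uO^p_{X_U/U}\to\uO^p_{X_b}$ is a quasi-isomorphism.
\item If $X_{b_0}$ is weakly $m$-rational, then $Li_b^*\IO^p_{X_U/U}\simeq\IO^p_{X_b}$.
\end{enumerate}
\end{introthm}

The saving is largest here. The proof in \cite{Dir26} takes four results from the forthcoming paper \cite{CDO}: inversion of adjunction, a containment of the Hodge filtration in iterated $V$-filtrations, openness in families, and a ``staircase'' comparison of intersection complexes. We assume none of them. For (1), we show by commutative algebra that the symbolic thickenings of $X$ are flat over $B$, and then use the Nakayama argument of Kov\'acs and Schwede \cite{KS16}. For (2), we adapt Elkik's argument for rational singularities \cite{Elk78}. Nearby fibers are then handled by generic base change.

\medskip
\noindent{\bf Conventions.} We keep the standing assumptions of \cite{Dir26}. Varieties are reduced, separated and of finite type over $\C$, and fibers are assumed reduced. Statements about intersection complexes or weak rationality refer to equidimensional varieties. We write $d_X=\dim X$. Treating components separately, we take $Y$ equidimensional. Our proofs apply to any chosen embedding in Definition~\ref{def-rel}.

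We use right $\cD$-modules, and usually omit direct images under closed embeddings. Grothendieck duality is $\DD_X=R\sHom(-,\omega_X^\bullet)$, and $\mathbf D$ is duality of mixed Hodge modules. A coherent sheaf supported on $X$ is called \emph{torsion-free} if all its associated points are generic points of $X$.

\section{Dual de Rham complexes}

\subsection{Standard Facts}
Let $X$ be a closed subvariety of a smooth variety $Z$, with ideal $I$. An object of $D^b{\rm MHM}(X)$ is represented by a bounded complex of mixed Hodge modules on $Z$ supported on $X$. We use the same letter for its underlying filtered complex, and set
\[
\cM_X=\mathbf D\Q_X^H,\qquad\cL_X=\mathbf D\IC_X^H.
\]
We use the following facts, along with the usual functors on mixed Hodge modules. Theorem~\ref{thm-A} needs only the first two.

\begin{itemize}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$. Hence $\cH^q(F_p\cM)=F_p\cH^q\cM\subseteq\cH^q\cM$ for a complex $\cM$. For a module supported on $X$, the ideal $I$ kills each $\Gr^F_p$. See \cite[5.1.14, 3.2.6]{Sai88}.

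\item[(H2)] There is a natural isomorphism $\DD_X\Gr^F_p\DR_Z(\mathbf D\cM)\simeq\Gr^F_{-p}\DR_Z(\cM)$ \cite[\S2.4]{Sai88}. The right side is $\uO_X^p[-p]$ for $\cM=\Q_X^H$ \cite{Sai00}. For $\cM=\IC_X^H[-d_X]$ it is $\IO_X^p[-p]$, by definition.

\item[(H3)] Without its filtration, $\cM_X$ is $R\Gamma_X(\omega_Z^\bullet)$. Suppose $X$ has pure codimension $c$. The lowest cohomology module of $\cM_X$ is then
\[
\cN_X=\cH^{-d_X}\cM_X=\cH^c_X(\omega_Z).
\]
Its lowest weight piece is $\cL_X$, a direct sum of simple modules whose supports are the components of $X$. Where $X$ is smooth, $\cM_X[-d_X]=\cN_X=\cL_X$, and $F_p$ consists of the sections killed by $I^{p+1}$. See \cite[\S\S4.4--4.5]{Sai90} and \cite{MP22}.

\item[(H4)] Let $\cM$ be a mixed Hodge module, and let $k\colon Z'\hookrightarrow Z$ be cut out by coordinates $t=(t_1,\dots,t_s)$. Suppose that $Z'$ is transverse to a Whitney stratification adapted to $\cM$, and that $\cO_{Z'}$ and $\Gr^F\cM$ have no higher Tor sheaves. Then $k^!\cM[s]$ is a mixed Hodge module, whose underlying filtered module is $\cM/(t)$ with the quotient filtration. See \cite[\S3.5]{Sai88} and \cite[Lem.~2.25]{Sai90}.

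\item[(H5)] The complex $\uO_X^p$ is zero for $p<0$. It has no negative cohomology, and $\cH^0\uO_X^p$ is torsion-free \cite[Prop.~4.2, Thm.~7.12]{HJ14}.
\end{itemize}

\subsection{An Explicit Model}
Now let $Z=B\times Y$, and let $\cM$ be a bounded complex of mixed Hodge modules supported on $X$. By definition, $\Gr^F_p\DR_{Z/B}(\cM)$ is the total complex of
\[
\dots\to\Gr^F_{p-2}\cM\otimes\textstyle\bigwedge^2\cT_{Z/B}\to\Gr^F_{p-1}\cM\otimes\cT_{Z/B}\to\Gr^F_p\cM,
\]
with the last column in degree $0$. Its terms are $\cO_X$-modules by (H1).

Represent $\omega_X^\bullet$ by a bounded complex $\cJ$ of injectives, and put
\[
C^p=\sHom_{\cO_X}(\Gr^F_p\cM,\cJ).
\]
A vector field $\xi$ on $Z$ gives an $\cO_X$-linear map $\Gr^F_{p-1}\cM\to\Gr^F_p\cM$, with transpose $\xi^*\colon C^p\to C^{p-1}$. Applying $\sHom(-,\cJ)$ term by term, we find that $\DD_X\Gr^F_p\DR_{Z/B}(\cM)$ is
\begin{equation}\label{eq-K}
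K_B^p(\cM)={\rm Tot}\bigl[C^p\xrightarrow{\theta}C^{p-1}\otimes\Omega^1_{Z/B}\xrightarrow{\theta}C^{p-2}\otimes\Omega^2_{Z/B}\to\cdots\bigr].
\end{equation}
Here the first column is in degree $0$, and
\[
\theta(v\otimes\alpha)=\sum_i\partial_{z_i}^*v\otimes\dd z_i\wedge\alpha
\]
for local coordinates $z_i$ on $Y$.

Write $K^p(\cM)$ for the absolute version, in which $\Omega_Z$ replaces $\Omega_{Z/B}$ and the $z_i$ are coordinates on $Z$. Definition~\ref{def-rel} and (H2) say that
\begin{equation}\label{eq-models}
\begin{aligned}
\uO^p_{X/B}&=K_B^p(\cM_X)[p],&\qquad\uO^p_X&\simeq K^p(\cM_X)[p],\\
\IO^p_{X/B}&=K_B^p(\cL_X[d_X])[p],&\IO^p_X&\simeq K^p(\cL_X[d_X])[p].
\end{aligned}
\end{equation}

\section{The Koszul filtration}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $G_{-j}K^p(\cM)$ consist of the columns $C^{p-a}\otimes G_{-j}\Omega_Z^a$. The $G_{-j}\Omega_Z^a$ are subbundles, stable under wedge product with one-forms. So this is a filtration by subcomplexes, with $G_0=K^p(\cM)$ and $G_{-d_B-1}=0$.

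On the graded pieces in \eqref{eq-Koszul}, wedge product with a one-form acts through its image in $\Omega^1_{Z/B}$. Thus the absolute differential $\theta$ induces the relative one, and
\[
\Gr^G_{-j}K^p(\cM)\cong K_B^{p-j}(\cM)[-j]\otimes f^*\Omega_B^j.
\]
Shifting by $[p]$ and using \eqref{eq-models} gives both sequences and their cones.

Finally, represent the dual $\cL_X[d_X]\to\cM_X$ of $\Q_X^H\to\IC_X^H[-d_X]$ by a map of complexes. The induced map on $K^p$ acts only on the coefficients $C^{p-a}$, so it preserves $G$. By naturality in (H2), it represents the canonical map $\uO_X^p\to\IO_X^p$.
\end{proof}

\begin{rmk}
Our filtration represents Dirks' filtration by subcomplexes: $G_{-j}$ is the annihilator of his $H_{j-1}$. The one substantial input, (H2), is also used by him. It cannot be avoided, because the identifications it supplies in \eqref{eq-models} are Theorem~\ref{thm-A} for $B$ a point.
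\end{rmk}

\section{Base change to fibers}

Throughout this section $X\subseteq Z=B\times Y$, the map $f$ is flat, and $r=d_B$. As the fibers are reduced, the smooth locus of $f$ is dense in each of them. We shrink $B$ without comment when we need coordinates.

\subsection{Restriction Maps}\label{sec-maps}
We first recall the construction of \cite[\S4]{Dir26}, which follows Schnell \cite[Lem.~2.17]{Sch12}. Let $B'\subseteq B$ be cut out by coordinates $t=(t_1,\dots,t_s)$. Put $X'=f^{-1}(B')$, and let $k\colon Z'=B'\times Y\hookrightarrow Z$ be the inclusion. For a complex $A$ of $\cO_Z$-modules, let $\Kos(A)$ be the Koszul complex of $t$ on $A$, with columns in degrees $0,\dots,s$. It computes $R\sHom(\cO_{Z'},A)\simeq Lk^*A[-s]$.

Represent the counit $k_*k^!\cM\to\cM$ by a map of complexes of mixed Hodge modules. Restrict it to the part $k^!\cM$ of $k_*k^!\cM=(k^!\cM)[\partial_t]$ that is killed by $t$. This gives a filtered map $u\colon k^!\cM\to\cM$, commuting with functions on $Z$ and vector fields on $Y$. Since $t$ kills its image, $u$ defines maps
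\[
\eta\colon k^!\cM\to\Kos(\cM),\qquad\eta_p\colon F_pk^!\cM\to\Kos(F_p\cM).
\]
These are natural transformations of triangulated functors. The unfiltered map $\eta$ is a quasi-isomorphism; it is the usual description of $k^!$ for $\cD$-modules. We have $k^!\cM_X=\cM_{X'}$, and in this case the unfiltered map $u$ is $R\Gamma_X$ of the trace $\omega_{Z'}^\bullet\to\omega_Z^\bullet$.

Take $B'=\{b\}$, with ideal $\fm$. Then $u$ induces $\Gr^F_p\DR_Y(k^!\cM)\to\Gr^F_p\DR_{Z/B}(\cM)$. Duality and adjunction turn this into
\[
\beta_p\colon Li_b^*K_B^p(\cM)\to K^p(k^!\cM).
\]
For $\cM=\cM_X$, the map $\beta_p[p]$ is the base-change morphism.

\begin{lem}\label{lem-criterion}
If $\eta_p$ is a quasi-isomorphism for all $p\le m$, then so is $\beta_p$.
\end{lem}

\begin{proof}
The functor $\Kos$ is exact, so $\Gr^F_p\eta$ is a quasi-isomorphism for $p\le m$. Hence
\[
\Gr^F_p\DR_Y(k^!\cM)\to\Kos\bigl(\Gr^F_p\DR_{Z/B}(\cM)\bigr)
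\]
is a quasi-isomorphism on each column of the de Rham complex. By flatness, $t$ is a regular sequence on $\cO_X$ along $X_b$. So $\Kos$ computes the coherent functor $i_b^!$, and the displayed map is dual to $\beta_p$.
\end{proof}

\subsection{General Fibers}
As in \cite{Dir26}, the point is that a general fiber is non-characteristic.

\begin{lem}\label{lem-generic}
For $b$ in a dense open subset of $B$, all the maps $\eta_p$ for $\cM_X$ and $\cL_X$ are quasi-isomorphisms, and $k^!\cL_X[r]\cong\cL_{X_b}$.
\end{lem}

\begin{proof}
By truncation triangles, it is enough to prove the statement about $\eta_p$ for a single mixed Hodge module $\cM$. Choose an algebraic Whitney stratification adapted to $\cM$. By generic smoothness, and generic flatness on $T^*Z$, we may shrink $B$ so that all strata are smooth over $B$ and $\Gr^F\cM$ is flat over $B$.

By flatness and (H4), both sides of $\eta$ are now filtered quasi-isomorphic to $(\cM/\fm\cM,F)[-r]$. Thus $\eta$ is a bijective endomorphism of a holonomic module that preserves $F$. The endomorphism algebra is finite-dimensional, so $\eta^{-1}$ is a polynomial in $\eta$ and also preserves $F$. Hence every $\eta_p$ is a quasi-isomorphism.

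A transverse restriction of an intersection complex is an intersection complex, up to shift \cite[\S5.4]{GM83}. So $k^!\cL_X[r]$ and $\cL_{X_b}$ are both intermediate extensions from the smooth locus of $X_b$. They agree there, since $k^!\cM_X=\cM_{X_b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Shrink $B$ so that $f$ is flat and smooth-factorizable and Lemma~\ref{lem-generic} applies to all fibers. Apply Lemma~\ref{lem-criterion} to $\cM_X$ and to $\cL_X[d_X]$, noting that $k^!\cL_X[d_X]\cong\cL_{X_b}[d_{X_b}]$.
\end{proof}

\subsection{The Two Singularity Classes}
Let $I^{(p)}$ be the $p$th symbolic power of $I$. It consists of the functions that lie in $I^p$ at the generic points of $X$, and equals $\cO_Z$ for $p\le0$. The sheaves
\[
T^p=\cO_Z/I^{(p+1)},\qquad S^p=I^{(p)}/I^{(p+1)}
\]
are torsion-free. Vector fields send $I^{(p)}$ into $I^{(p-1)}$, so differentiation gives an $\cO_Z$-linear map $\dd\colon S^p\to S^{p-1}\otimes\Omega_Z^1$.

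If $X$ has pure codimension $c$, let $E_p(X)\subseteq\cN_X$ be the subsheaf killed by $I^{p+1}$. Since $\cH^q_X(\omega_Z)=0$ for $q<c$, it equals the coherent sheaf $\sExt^c(\cO_Z/I^{p+1},\omega_Z)$.

With the indexing of (H3), the definitions of \cite{CDO}, as stated in \cite[\S4.6]{Dir26}, read as follows.

\begin{defi}\label{def-mild}
The variety $X$ is \emph{symbolically $m$-Du Bois} if, for $0\le p\le m$ and all $q$, the natural map $\cH^q\DD_Z(T^p)\to\cH^q\cM_X$ is injective with image $F_p\cH^q\cM_X$. It is \emph{weakly $m$-rational} if $F_p\cL_X=E_p(X)$ for $0\le p\le m$.
\end{defi}

\begin{rmk}
Neither condition depends on the embedding. Both are \'etale local, so it suffices to compare $Z$ with $Z\times\{0\}\subseteq Z\times\mathbf A^1$. If $z$ is the new coordinate, then $T^p$ is replaced by $\bigoplus_jT^{p-j}z^j$, and similarly for ordinary powers. The piece $F_p$ is replaced by $\bigoplus_jF_{p-j}\,\dd z/z^{j+1}$. So the new comparison at level $p$ is the direct sum of the old ones at levels at most $p$.
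\end{rmk}

\subsection{Symbolically Du Bois Fibers}
Put $P^p=\DD_Z(F_p\cM_X)$. Dualizing $F_p\cM_X\to\cM_X\to\omega_Z^\bullet$ gives a map $e_p\colon\cO_Z\to P^p$. With $C^p$ formed from $\cM_X$, we have triangles
\begin{equation}\label{eq-CP}
C^p\to P^p\to P^{p-1}\xrightarrow{+1},
\end{equation}
and the second map carries $e_p$ to $e_{p-1}$.

That the Hodge filtration factors through symbolic Ext sheaves, as in (a) and (b) below, is a theorem of Chen, Dirks and Olano \cite{CDO26}. We include a short proof.

\begin{lem}\label{lem-symbolic}
Let $X\subseteq Z$ be any closed subvariety of a smooth variety.
\begin{enumerate}
\item[(a)] The complex $P^p$ is zero for $p<0$ and never has negative cohomology. The map $e_p$ factors uniquely through a map $\epsilon_p\colon T^p\to P^p$, which is injective on $\cH^0$.
\item[(b)] The dual map $\DD_Z\epsilon_p\colon F_p\cM_X\to\DD_ZT^p$ is injective on all cohomology sheaves.
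\item[(c)] $X$ is symbolically $m$-Du Bois if and only if $\epsilon_p$ is a quasi-isomorphism for all $p\le m$.
\item[(d)] In that case, $\dd\colon S^p\to S^{p-1}\otimes\Omega^1_Z$ has torsion-free cokernel for $1\le p\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Call a complex \emph{good} if it has no negative cohomology and its $\cH^0$ is torsion-free. Goodness is preserved by extensions, by $[-1]$, and by tensoring with vector bundles. By the absolute version of \eqref{eq-K}, $C^p$ is an iterated extension of $\uO_X^p[-p]$ and the complexes $C^{p-a}\otimes\Omega_Z^a[1-a]$ for $a\ge1$. Also $C^p=0$ for $p\ll0$. So (H5) and induction show that $C^p$ is acyclic for $p<0$ and good for all $p$. By \eqref{eq-CP}, the same holds for $P^p$.

In particular, a map from a sheaf to $P^p$ is the same as a map to $\cH^0P^p$. Where $X$ is smooth, (H3) identifies $F_p\cM_X$ with $\DD_Z(\cO_Z/I^{p+1})$, and $e_p$ with the quotient map $\cO_Z\to\cO_Z/I^{p+1}$. Since $\cH^0P^p$ is torsion-free, the kernel of $\cO_Z\to\cH^0P^p$ is therefore $I^{(p+1)}$.

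(b) Consider the composite
\[
F_p\cM_X\xrightarrow{\DD_Z\epsilon_p}\DD_ZT^p\to R\Gamma_X(\omega_Z^\bullet)=\cM_X.
\]
It agrees with the inclusion of $F_p\cM_X$ after mapping on to $\omega_Z^\bullet$. Its source is supported on $X$, so by the adjunction for $R\Gamma_X$ it equals that inclusion. Now use (H1).

(c) On $\cH^q$, the composite above is injective with image $F_p\cH^q\cM_X$. The second arrow has the same property exactly when the first is bijective.

(d) By (c) and \eqref{eq-CP}, we have $C^j\simeq S^j$ for $j\le m$. So the middle cohomology of
\[
S^p\xrightarrow{\theta}S^{p-1}\otimes\Omega^1_Z\xrightarrow{\theta}S^{p-2}\otimes\Omega^2_Z
\]
is $\cH^1K^p(\cM_X)=\cH^{1-p}\uO_X^p$, which is torsion-free by (H5). The cokernel of the first map is an extension of a subsheaf of $S^{p-2}\otimes\Omega_Z^2$ by this sheaf. Hence it is torsion-free.

It remains to see that the first map is $\dd$. The target is torsion-free, so we may assume $X$ smooth. Then the duality between $\Gr^F_p\cN_X$ and $S^p$ is given by multiplication into $F_0\cN_X=\omega_X$. For $v\in F_{p-1}\cN_X$, $g\in I^p$ and a vector field $\xi$, we have
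\[
(v\xi)g=(vg)\xi+v\,\xi(g)=v\,\xi(g).
\]
Thus $\xi^*g=\xi(g)$, as required.
\end{proof}

A subscript $b$ will denote the same objects formed for $X_b\subseteq Y$. The first step below deduces flatness from torsion-freeness on the fiber; compare the treatment of K\"ahler differentials in \cite{Nin26}. The second step follows \cite{KS16}.

\begin{prop}\label{prop-DB}
Suppose $X_b$ is symbolically $m$-Du Bois. Then so is $X$ near $X_b$, and the base-change morphism $Li_b^*\uO^p_{X/B}\to\uO^p_{X_b}$ is a quasi-isomorphism for $p\le m$.
\end{prop}

\begin{proof}
\emph{Step 1: for $0\le p\le m$, the sheaf $T^p$ is flat over $B$ along $X_b$, and $I^{(p+1)}\cO_Y=I_b^{(p+1)}$.}

For $p=0$ this says that $f$ is flat with reduced fiber. Let $p\ge1$. By induction, $S^{p-1}$ is flat along $X_b$ with restriction $S_b^{p-1}$, and $I^{(p)}$ maps onto $I_b^{(p)}$. Define $Q$ by the sequence
\begin{equation}\label{eq-Q}
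0\to S^p\xrightarrow{\dd}S^{p-1}\otimes\Omega^1_{Z/B}\to Q\to0.
\end{equation}
Where $f$ is smooth, $I$ is generated by part of a system of relative coordinates. There Euler's formula shows that $\dd$ is a locally split injection of vector bundles on $X$. Since $S^p$ is torsion-free, $\dd$ is injective everywhere; the same applies to $\dd$ on $S_b^p$. We also see that $Q$ is flat over $B$ at the generic points of $X_b$.

By the inductive hypothesis, $Q/\fm Q$ is the cokernel of $\dd\colon S_b^p\to S_b^{p-1}\otimes\Omega_Y^1$. It is torsion-free on $X_b$ by Lemma~\ref{lem-symbolic}(d). The surjections
\[
\fm^j/\fm^{j+1}\otimes_\C Q/\fm Q\to\fm^jQ/\fm^{j+1}Q
\]
are injective at the generic points of $X_b$, so they are injective. By the local criterion \cite[Thm.~22.3]{Mat86}, $Q$ is flat along $X_b$.

It follows that $S^p$ and $T^p$ are flat along $X_b$, and that \eqref{eq-Q} stays exact modulo $\fm$. For $g\in I^{(p)}$ we therefore have
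\[
g|_Y\in I_b^{(p+1)}
\iff\dd(g|_Y)=0\text{ in }S_b^{p-1}\otimes\Omega^1_Y
\iff g\in I^{(p+1)}+\fm I^{(p)}.
\]
As $I^{(p)}$ maps onto $I_b^{(p)}$, this gives $I^{(p+1)}\cO_Y=I_b^{(p+1)}$.

\smallskip
\emph{Step 2: for $p\le m$, the map $\epsilon_p$ is a quasi-isomorphism near $X_b$.}

Let $\rho\colon Lk^*P^p\to P_b^p$ be the dual of $\eta_p$. It carries $e_p$ to $e_{p,b}$, because $u$ is induced by the trace. By Step~1 and the uniqueness in Lemma~\ref{lem-symbolic}(a), the composite
\begin{equation}\label{eq-split}
T_b^p\simeq Lk^*T^p\xrightarrow{Lk^*\epsilon_p}Lk^*P^p\xrightarrow{\rho}P_b^p
\end{equation}
is $\epsilon_{p,b}$, which is a quasi-isomorphism. Thus $Lk^*\epsilon_p$ has a left inverse. Since $Lk^*$ commutes with duality up to shift, $Lk^*\DD_Z\epsilon_p$ has a right inverse.

Let $\gamma\colon\DD_ZT^p\to W$ be the map to the cone of $\DD_Z\epsilon_p$. We have just shown that $Lk^*\gamma=0$. On the other hand, $\gamma$ is surjective on cohomology by Lemma~\ref{lem-symbolic}(b). Suppose $W_x\ne0$ for some $x\in X_b$, and let $q$ be its top cohomological degree. The map
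\[
\cH^q(\DD_ZT^p)_x\to\cH^q(W)_x/\fm\cH^q(W)_x=\cH^q(Lk^*W)_x
\]
is surjective. It is also zero, since it factors through $\cH^q(Lk^*\gamma)$. This contradicts Nakayama's lemma, so $W=0$ near $X_b$.

\smallskip
Lemma~\ref{lem-symbolic}(c) now gives the first assertion. By \eqref{eq-split}, $\rho$ is a quasi-isomorphism for $p\le m$, and hence so is $\eta_p$. Lemma~\ref{lem-criterion} gives the second assertion.
\end{proof}

\subsection{Weakly Rational Fibers}
Let $X$ have pure codimension $c$. Lemma~\ref{lem-symbolic}(a) gives $F_{-1}\cN_X=0$, so (H1) implies that $F_p\cL_X\subseteq E_p(X)$.

For $B'\subseteq B$ as in \S\ref{sec-maps}, the map $\omega_Z\to\omega_Z/(t)\cong\omega_{Z'}$ induces
\[
\res\colon\cN_X=\cH^c_X(\omega_Z)\to\cH^c_{X'}(\omega_{Z'})=\cN_{X'}.
\]
It commutes with functions on $Z$ and vector fields on $Y$. The next lemma is modeled on the restriction theorems for Hodge ideals and weighted Hodge ideals \cite{MP18,Sai16,Ola23}.

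\begin{lem}\label{lem-lift}
For all $p$ we have $F_p\cL_{X'}\subseteq\res(F_p\cL_X)$. Equality holds if $B'=\{b\}$ with $b$ as in Lemma~\ref{lem-generic}.
\end{lem}

\begin{proof}
Applying $\cH^{s-d_X}k^!$ to $\cL_X[d_X]\to\cM_X$ gives a morphism of mixed Hodge modules
\[
\nu\colon\cH^sk^!\cL_X\to\cN_{X'}.
\]
The map $\eta$ identifies the source with $\cL_X/(t)$, and $\nu$ with the map induced by $\res$. Since $\eta$ is filtered, $F_p\cH^sk^!\cL_X$ lies in the image of $F_p\cL_X$.

At the generic points of $X'$ the map $f$ is smooth, and $\nu$ is surjective there. So the image of $\nu$ meets, and hence contains, each simple summand of $\cL_{X'}$. Strictness of $\nu$ now gives
\[
F_p\cL_{X'}\subseteq\nu(F_p\cH^sk^!\cL_X)\subseteq\res(F_p\cL_X).
\]
For $b$ as in Lemma~\ref{lem-generic}, the source of $\nu$ is isomorphic to $\cL_{X_b}$. Its image then lies in the lowest weight piece $\cL_{X_b}$, so the first inclusion is an equality. The second is an equality because $\eta_p$ is a quasi-isomorphism.
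\end{proof}

\begin{prop}\label{prop-IC}
Suppose $X_b$ is weakly $m$-rational. Then so is $X$ near $X_b$, and $Li_b^*\IO^p_{X/B}\simeq\IO^p_{X_b}$ for $p\le m$.
\end{prop}

\begin{proof}
Fix $p\le m$ and work with stalks at a point of $X_b$. First let $B'=\{t=0\}$ be a smooth divisor through $b$, and assume that $F_p\cL_{X'}=E_p(X')$. Local cohomology of $0\to\omega_Z\xrightarrow{t}\omega_Z\to\omega_{Z'}\to0$ gives an exact sequence $0\to\cN_X\xrightarrow{t}\cN_X\to\cN_{X'}$. Taking the sections killed by $I^{p+1}$, we obtain an exact sequence
\[
0\to E_p(X)\xrightarrow{t}E_p(X)\xrightarrow{\res}E_p(X').
\]
By Lemma~\ref{lem-lift}, the submodule $F_p\cL_X$ already maps onto $E_p(X')$. Hence $E_p(X)=F_p\cL_X+tE_p(X)$. Nakayama's lemma gives $E_p(X)=F_p\cL_X$, and so
\[
0\to F_p\cL_X\xrightarrow{t}F_p\cL_X\xrightarrow{\res}F_p\cL_{X'}\to0
\]
is exact.

Choose coordinates $t_1,\dots,t_r$ at $b$. Apply this argument successively along the flag $\{t_1=\dots=t_j=0\}$, starting from the point $b$. We find that $X$ is weakly $m$-rational near $X_b$. We also find that $t_1,\dots,t_r$ is a regular sequence on $F_p\cL_X$, with quotient identified with $F_p\cL_{X_b}$ by $\res$.

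These identifications respect the inclusions $F_{p-1}\subseteq F_p$ and the vector fields on $Y$. So, column by column, $\res$ induces a quasi-isomorphism
\[
Li_b^*\Gr^F_p\DR_{Z/B}(\cL_X)\simeq\Gr^F_p\DR_Y(\cL_{X_b})\qquad(p\le m).
\]
Now dualize, using $\DD_{X_b}Li_b^*\simeq Li_b^*\DD_X[-r]$ and $d_X=d_{X_b}+r$.
\end{proof}

\subsection{Nearby Fibers}
Fix $m$ and one of the two conditions of Definition~\ref{def-mild}. Call a variety \emph{mild} if it satisfies that condition.

\begin{lem}\label{lem-general-mild}
If $X$ is mild, then so is $X_b$ for $b$ in a dense open subset of $B$.
\end{lem}

\begin{proof}
Take $b$ as in Lemma~\ref{lem-generic}, and let $0\le p\le m$.

In the Du Bois case, $P_b^p\simeq Lk^*P^p\simeq Lk^*T^p$, compatibly with the maps from $\cO_Y$. So $P_b^p$ has no positive cohomology, and $e_{p,b}$ is surjective on $\cH^0$. By Lemma~\ref{lem-symbolic}(a), $\epsilon_{p,b}$ is a quasi-isomorphism.

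In the weakly rational case, shrink $B$ so that the finitely many nonzero sheaves $\sExt^q(\cO_Z/I^{p+1},\omega_Z)$ are flat over $B$. Then
\[
E_p(X_b)=\sExt^c_{\cO_Z}(\cO_Z/I^{p+1},\omega_Z/\fm\omega_Z)=E_p(X)/\fm E_p(X).
\]
Hence $E_p(X_b)=\res(E_p(X))=\res(F_p\cL_X)=F_p\cL_{X_b}$, by Lemma~\ref{lem-lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Shrink $B$ around $b_0$ so that $f$ is smooth-factorizable. Let $\Sigma$ be the set of closed points of $B$ whose fibers are not mild. By Propositions~\ref{prop-DB} and~\ref{prop-IC}, the open set $U=B\setminus\overline\Sigma$ has the required property, provided that it contains $b_0$.

Suppose instead that $b_0$ lies on an irreducible component $V$ of $\overline\Sigma$. Then $\Sigma\cap V$ is dense in $V$. Choose a resolution $\widetilde B\to V$, and put $\widetilde X=X\times_B\widetilde B$. This family is flat and projective, and its fibers are fibers of $f$. In particular, $\widetilde X$ is reduced, and is equidimensional if $X$ is.

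The fiber over a preimage of $b_0$ is mild. By Proposition~\ref{prop-DB} or~\ref{prop-IC}, $\widetilde X$ is mild near that fiber. By properness, it is mild over a nonempty open subset of $\widetilde B$. Lemma~\ref{lem-general-mild} then shows that the fibers over a dense open subset of $\widetilde B$ are mild. So the fibers of $f$ over a dense open subset of $V$ are mild. This contradicts the density of $\Sigma\cap V$.
\end{proof}

\section{Comparisons and a question}

Propositions~\ref{prop-DB} and~\ref{prop-IC} need no properness. The proof of Theorem~\ref{thm-C} works unchanged for flat, proper, locally smooth-factorizable morphisms. Along the way we proved that mildness passes from a fiber to the total space and to nearby fibers. According to \cite{Dir26}, those statements are due to Chen, Dirks and Olano \cite{CDO}. We know that work only through its description in the literature, so our arguments for them may overlap with theirs. The $V$-filtration containment and the staircase comparison are not needed here at all.

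Kassabova and Ning \cite{KN26} prove a filtration theorem for their complexes $\uO^{p,+}_{X/B}$, together with base change at a fiber that is strictly $m$-Du Bois. This condition means that $\Omega^p_{X_b}\to\uO^p_{X_b}$ is a quasi-isomorphism for $p\le m$. Their theorems do not concern intersection complexes, and they defer the comparison with Definition~\ref{def-rel} to later work. We do not address that comparison.

\smallskip
\textit{Question.} Can the argument of Proposition~\ref{prop-DB} be adapted to a strictly $m$-Du Bois fiber, with complexes of K\"ahler forms in place of symbolic thickenings?

\begin{thebibliography}{CDO26}

\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks and S.~Olano, forthcoming work on higher singularities, as cited in \cite{Dir26}.

\bibitem[CDO26]{CDO26} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

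\bibitem[Dir26]{Dir26} B.~Dirks, \emph{A Hodge module construction of relative Du Bois complexes}, arXiv:2609.17148.

\bibitem[Elk78]{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983).

\bibitem[HJ14]{HJ14} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem[JK25]{JK25} C.~Ji and S.~Kov\'acs, \emph{General base change for relative Du Bois complexes}, arXiv:2508.02848.

\bibitem[KN26]{KN26} D.~Kassabova and H.~Ning, \emph{Relative Du Bois complexes over higher dimensional bases}, arXiv:2610.41719.

\bibitem[Kov96]{Kov96} S.~Kov\'acs, \emph{Smooth families over rational and elliptic curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[KS16]{KS16} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, in Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. \textbf{70} (2016).

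\bibitem[KT23]{KT23} S.~Kov\'acs and B.~Taji, \emph{The relative Du Bois complex -- on a question of S.~Zucker}, arXiv:2307.07192.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MP18]{MP18} M.~Musta\c t\u a and M.~Popa, \emph{Restriction, subadditivity, and semicontinuity theorems for Hodge ideals}, Int. Math. Res. Not. (2018).

\bibitem[MP22]{MP22} M.~Musta\c t\u a and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Nin26]{Nin26} H.~Ning, \emph{Deformations, local freeness, and base change for higher Du Bois singularities}, arXiv:2608.07849.

\bibitem[Ola23]{Ola23} S.~Olano, \emph{Weighted Hodge ideals of reduced divisors}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

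\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000).

\bibitem[Sai16]{Sai16} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[Sch12]{Sch12} C.~Schnell, \emph{Complex analytic N\'eron models for arbitrary families of intermediate Jacobians}, Invent. Math. \textbf{188} (2012).

\end{thebibliography}

\end{document}
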